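# A sharp interaction threshold for the generalized second law in $f(R)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which interactions between matter and curvature secure the generalized second law (GSL) on the apparent horizon of a flat FRW universe in $f(R)$ gravity. For arbitrary $f$ and an arbitrary interaction $Q\ge0$, consider a linearly stable de Sitter state with Hubble rate $H_*$ and scalaron mass $m$. All solutions approaching it obey the GSL at late times if and only if the matter density $\rho$ vanishes there and the coupling $c^2=\partial_\rho Q/3H_*$ exceeds $\frac12+\mathrm{Re}\sqrt{\frac14-\frac{m^2}{9H_*^2}}$, with equality allowed when $m\le 3H_*/2$. For $m>3H_*/2$ and $c^2<1/2$, every such solution but one violates the GSL infinitely often. For $Q=3c^2H\rho$, the threshold $1/2$ also governs a Minkowski end state. As examples we treat $f=\alpha R^n$ and $f=R-2\Lambda+\alpha R^2$.

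## I. Introduction

Supernova observations show that the cosmic expansion is accelerating [1]. One explanation replaces the Einstein–Hilbert Lagrangian by a function $f(R)$ of the Ricci scalar (see [2] for reviews). This adds a massive scalar degree of freedom, the scalaron $F\equiv f_R$.

Thermodynamics offers a consistency test of such models. The GSL [3] requires that $S_{\rm tot}=S_A+S_m$ not decrease, where $S_A$ is the entropy of the apparent horizon and $S_m$ that of the enclosed matter. The horizon carries a Hawking temperature [4] and, in $f(R)$ gravity, the Wald entropy [5].

Without interaction, the GSL in $f(R)$ gravity was written as a differential inequality in Refs. [6, 7]. A different formulation, with an added entropy production term, appears in Ref. [8]. Bamba, Geng and Lee [9] found numerically that the horizon entropy of viable models oscillates in the future. Motohashi, Starobinsky and Yokoyama [10] showed by linear analysis that the approach to de Sitter space is oscillatory when $m>3H_*/2$.

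The work closest to ours is that of Asadzadeh, Khaledian and Karami [11]. They observed that the late entropy production has the sign of $\ddot F$, found intervals of violation numerically in five models, and suggested that tuning the parameters can remove them. More recently, Pavone and Tedesco [12] found that the GSL holds in $R+\alpha R^2$ gravity within an expansion in $\alpha$.

In Einstein gravity the GSL survives an interaction in the dark sector [13]. Herrera and Videla [14] introduced an interaction $Q$ into the $f(R)$ problem. They showed that it adds the positive term $4\pi R_A^3Q/3$ to $T_A\dot S_{\rm tot}$, and they checked the GSL on one power-law solution of $f=\alpha R^n$. However, $Q$ also changes the solution on which the other terms are evaluated. Their formula therefore leaves open whether an interaction can remove the violations, and how strong it must be.

We answer this question with a necessary and sufficient condition, valid for the nonlinear equations and for arbitrary $f$ and $Q$. It depends only on two numbers evaluated at the final de Sitter state. To our knowledge, no such criterion has been given before.

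Section II sets up the model, and Sec. III derives the threshold. Section IV revisits the example of Ref. [14]. Section V uses the Einstein frame to treat a Minkowski end state and all expanding solutions of quadratic gravity. Section VI concludes. The speed of light, $\hbar$ and $8\pi G$ are set to one, and $c^2$ always denotes the coupling.

## II. Interacting $f(R)$ gravity and its de Sitter points

The gravitational Lagrangian is $f(R)/2$. For pressureless matter in a flat FRW universe, the model of Ref. [14] is defined by

$$\rho=3FH^2+3H\dot F-\tfrac12(RF-f),\tag{1}$$

$$\dot\rho+3H\rho=Q,\qquad \dot H=\tfrac16R-2H^2.\tag{2}$$

We take $f$ smooth, with $F>0$ and $f_{RR}\neq0$. The interaction $Q(H,R,\rho)$ is any smooth function that is non-negative for $\rho\ge0$. This includes couplings to the matter density, to the curvature energy density, or to both.

Equations (1) and (2) form an autonomous system for $(H,R,\rho)$. By a solution we mean one with $H>0$ and $\rho>0$, and we identify solutions that differ by a shift of time. Since $Q\ge0$, the density stays positive.

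Differentiating Eq. (1) and using Eq. (2) gives

$$-2F\dot H=\rho-\frac{Q}{3H}+\ddot F-H\dot F.\tag{3}$$

The total pressure must thus contain the term $-Q/3H$, familiar from matter creation [15]. Combining Eqs. (1) and (3), we obtain

$$\ddot F+3H\dot F+\frac{2f-RF}{3}=\frac{\rho}{3}+\frac{Q}{3H}.\tag{4}$$

A de Sitter point is an equilibrium $P=(H_*,R_*,\rho_*)$ with $H_*>0$ and $\rho_*\ge0$. There $R_*=12H_*^2$ and $Q=3H_*\rho_*$. We call $P$ stable if all eigenvalues of the linearized system have negative real part.

Suppose that $\rho_*=0$. Then the non-negative function $Q(H,R,0)$ vanishes at $P$, so its gradient vanishes there too. The linearized system depends only on

$$c^2\equiv\frac{\partial_\rho Q}{3H}\Big|_P\ge0,\qquad \mu\equiv\frac{m^2}{H_*^2},\qquad m^2\equiv\frac13\Big(\frac{F}{f_{RR}}-R\Big)\Big|_P .\tag{5}$$

Put $\gamma=1-c^2$, $\tau=H_*t$, $\phi=F/F_*-1$ and $\Omega=\rho/3FH^2$. By Eq. (1), $y=(\phi,\phi_\tau,\Omega)$ are coordinates near $P$. Equations (4) and (2) become

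$$\phi_{\tau\tau}+3\phi_\tau+\mu\phi=(1+3c^2)\Omega+O(|y|^2),\qquad \Omega_\tau=-3\gamma\Omega+O(|y|^2).\tag{6}$$

For $c^2=0$ the linear part is that of Ref. [10]. The decay exponents are $3\gamma$ and

$$s_\pm=\tfrac32\pm\sqrt{\tfrac94-\mu},$$

so $P$ is stable exactly when $\mu>0$ and $c^2<1$. We write $s_0=\mathrm{Re}\,s_-$.

## III. GSL for interacting $f(R)$: the threshold

We keep the thermodynamic assignments of Ref. [14]. With $R_A=1/H$ and $\epsilon=-\dot H/H^2$, they are

$$T_A=\frac{H}{2\pi}\Big(1-\frac\epsilon2\Big),\qquad S_A=\frac{8\pi^2F}{H^2},\qquad T_A\,dS_m=dE_m,\qquad E_m=\frac{4\pi}{3}R_A^3\rho .$$

Define $u=\dot F/HF$ and $w=\ddot F/H^2F$. Direct differentiation gives

$$\mathcal G\equiv\frac{T_A\dot S_{\rm tot}}{4\pi F}=\Big(1-\frac\epsilon2\Big)(2\epsilon+u)+3\Omega(\epsilon-1)+\frac{Q}{3FH^3},\tag{7}$$

which is the formula of Ref. [14]. Equation (3) reads $2\epsilon+u=3\Omega+w-Q/3FH^3$, and hence

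$$\mathcal G=w+\epsilon\Big(3\Omega-\epsilon-\frac u2\Big).\tag{8}$$

For $Q=0$ this is equivalent to the expression in Refs. [7, 11].

The explicit $Q$ term has cancelled, so its sign does not settle the question. For instance, $f=R$ and $Q=3c^2H\rho$ give $T_A\dot S_{\rm tot}=\pi R_A^4\rho^2(1-c^4)$, which decreases with the coupling.

We say that a solution *eventually obeys the GSL* if $T_A>0$ and $\dot S_{\rm tot}\ge0$ from some time on. Near $P$ the temperature is positive, so only the sign of $\mathcal G$ matters.

We first need to control the nonlinear terms. Near a stable point, write the system as $y_\tau=My+g(y)$ with $g=O(|y|^2)$. Let $s>0$ be the smallest decay rate of $M$. Let $E$ be the real spectral subspace of the eigenvalues with real part $-s$, and let $\Pi$ be its spectral projector.

For small $\eta>0$ and small data, Lyapunov's estimate gives $|y|\le C|y(0)|e^{-(s-\eta)\tau}$ [16]. Therefore

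$$\xi=\Pi y(0)+\int_0^\infty e^{-M\tau}\Pi\, g(y)\,d\tau=\Pi y(0)+O(|y(0)|^2)\tag{9}$$

converges and is continuous in $y(0)$. By Brouwer's fixed point theorem, every small $\xi\in E$ is attained.

Since $g=O(e^{-2(s-\eta)\tau})$, variation of constants gives, for some $\delta>0$,

$$y=e^{M\tau}\xi+O(e^{-(s+\delta)\tau}),\qquad \mathcal G=\ell(e^{M\tau}\xi)+O(e^{-(s+\delta)\tau}).\tag{10}$$

Here $\ell$ is the differential of $\mathcal G$ at $P$, where $\mathcal G$ itself vanishes.

We also use the strong stable manifold theorem [16]. For each decay rate $s'$ of $M$, there is a smooth invariant manifold tangent to the modes with rate at least $s'$. It consists of the solutions whose exponential decay rate exceeds those of all the other modes. On it, Eqs. (9) and (10) hold with $s'$ in place of $s$.

*De Sitter points with $\rho_*>0$.* With $T_*=H_*/2\pi$ we have

$$\dot S_{\rm tot}=\frac{d}{dt}\Big(S_A+\frac{E_m}{T_*}\Big)+O(|y|^2).$$

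The function in parentheses has a nonzero differential $L$, because its $\rho$ derivative at fixed $H$ and $R$ is positive. Since $\ell$ is a positive multiple of $L\circ M$ and $M$ is invertible, $\ell\ne0$.

Choose a rate $s'$ and a small vector $\xi$ in its spectral subspace with $\ell(\xi)\ne0$. Then $e^{s'\tau}\ell(e^{M\tau}\xi)$ is a nonzero sum of polynomials times sines and cosines, so it does not tend to zero. By Eq. (10), at least one of the two solutions belonging to $\pm\xi$ has $\mathcal G<0$ at arbitrarily late times.

*De Sitter points with $\rho_*=0$.* Now $\epsilon$, $u$ and $\Omega$ vanish at $P$, so Eqs. (8) and (6) give

$$\ell=(1+3c^2)\Omega-3\phi_\tau-\mu\phi .\tag{11}$$

This is $\phi_{\tau\tau}$ evaluated on the linear system.

The matter mode cannot be absent. Indeed,

$$Q\ge Q(H,R,\rho)-Q(H,R,0)=[3c^2H_*+O(|y|)]\rho,$$

so $(\ln\rho)_\tau\ge-3\gamma-C|y|$. As $|y|$ is integrable, $\liminf e^{3\gamma\tau}\Omega>0$. Whenever $3\gamma\le s_0$, the $\Omega$ component of $\xi$, which we call $\Omega_0$, is therefore strictly positive.

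There are five cases.

(a) $3\gamma<s_0$. The space $E$ is spanned by the matter mode, on which $\phi=(1+3c^2)\Omega/[(s_--3\gamma)(s_+-3\gamma)]$. The denominator is positive, and every solution satisfies

$$\frac{\mathcal G}{\Omega}\longrightarrow\frac{9(1-c^2)^2(1+3c^2)}{\mu-9c^2(1-c^2)}>0.\tag{12}$$

(b) $3\gamma=s_0$ and $\mu\le9/4$. The forcing is resonant. The leading term of $\phi$ is $(1+3c^2)\Omega_0e^{-s_0\tau}$ multiplied by $\tau/(s_+-s_-)$ if $\mu<9/4$, and by $\tau^2/2$ if $\mu=9/4$. Thus $\mathcal G\sim s_0^2\phi>0$ on every solution.

(c) $3\gamma>s_0$ and $\mu\le9/4$. On $E$ we have $\phi=Ze^{-s_0\tau}$, or $\phi=(Z\tau+Z_1)e^{-s_0\tau}$ when $\mu=9/4$. If $Z<0$, then $\mathcal G<0$ at all late times. By Eq. (9), $Z<0$ holds for suitable small data in the plane $\Omega=0$. By continuity it holds on an open set of data with $\rho>0$.

(d) $c^2<1/2$ and $\mu>9/4$. Put $\omega=\sqrt{\mu-9/4}$. On $E$ we have $\phi=e^{-3\tau/2}\,\mathrm{Re}(Ze^{i\omega\tau})$ with $Z$ complex. Hence, for a constant phase $\theta_0$,

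$$e^{3\tau/2}\mathcal G=\mu|Z|\cos(\omega\tau+\theta_0)+o(1).\tag{13}$$

If $Z\ne0$, the entropy decreases during asymptotically half of each period. The solutions with $Z=0$ are those on the one-dimensional strong stable manifold tangent to the matter mode. Exactly one of its two branches has $\rho>0$. On that branch Eq. (12) holds, and its denominator is positive because $\mu>9/4$.

(e) $c^2=1/2$ and $\mu>9/4$. The right side of Eq. (13) gains the constant $45\Omega_0/8\omega^2$. By Eq. (9), the oscillating term dominates on an open set of data with $\rho>0$ close to the plane $\Omega=0$. These solutions violate the GSL infinitely often.

Solving $3\gamma<s_0$ for $c^2$ gives our main result.

**Result 1.** *Let $P$ be a stable de Sitter point, for any $f$ and $Q$ as in Sec. II. Every solution tending to $P$ eventually obeys the GSL if and only if $\rho_*=0$ and*

$$\begin{cases}c^2>\dfrac12, & m>\tfrac32H_*,\\[3mm] c^2\ge\dfrac12+\sqrt{\dfrac14-\dfrac{m^2}{9H_*^2}}, & m\le\tfrac32H_*.\end{cases}\tag{14}$$

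*If $\rho_*=0$ and (14) fails, an open set of solutions violates the GSL at arbitrarily late times. If $\rho_*=0$, $m>3H_*/2$ and $c^2<1/2$, exactly one solution tending to $P$ eventually obeys it.*

The restriction to late times cannot be removed. In both cases above, $\ell$ is negative at some states with $\rho>0$ arbitrarily close to $P$. Thus no choice of $f$ and $Q$ with a stable de Sitter point gives the GSL at all times on all solutions.

For $Q=0$, condition (14) always fails. The tuning of $f$ suggested in Ref. [11] can therefore help particular solutions but never all of them. When $m>3H_*/2$, that is $Rf_{RR}/F<16/25$ at $P$, it helps only one. This inequality holds over most of the parameter range of Starobinsky's dark energy model [10].

Result 1 is unchanged if $T_A$ is replaced by $H/2\pi$, since $\ell$ stays the same. In case (d) the oscillating term comes from $S_A$ alone. The violation there persists for any definition of the matter entropy with $\dot S_m=O(\rho)$.

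## IV. An example for $Q$ and $f(R)$: beyond the power-law solution

Following Ref. [14], take $Q=3c^2H\rho$ with constant $0\le c^2<1$. Take $f=\alpha R^n$ with $\alpha,R,n>0$ and $n\ne1$.

Put $x=R/6H^2=2-\epsilon$. Since $x>0$, the temperature is positive. Equation (1) gives $u=\Omega-1+(n-1)x/n$, and with $N=\ln a$ we find the Lotka–Volterra system

$$\frac{x_N}{x}=\frac{4n-5+\Omega}{n-1}-\frac{2n-1}{n}x,\qquad \frac{\Omega_N}{\Omega}=5-3\gamma-\frac{3n-1}{n}x-\Omega.\tag{15}$$

Equation (7) becomes

$$\mathcal G=\Omega\Big(3+3c^2-\frac{5x}2\Big)+\frac x2\Big(3-\frac{n+1}{n}x\Big).\tag{16}$$

The dynamics is that of $R^n$ gravity with a barotropic fluid, whose equilibria are known [17]. We need two of them:

$$P_m:\quad \epsilon_m=\frac{3\gamma}{2n},\qquad \Omega_m=\frac{2-n-(n-1)(2n-1)\epsilon_m}{n},$$

$$P_v:\quad \epsilon_v=\frac{2-n}{(n-1)(2n-1)},\qquad \Omega_v=0.$$

The first is the solution studied in Ref. [14]. At these points,

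$$\mathcal G(P_m)=\epsilon_m\big[(2-n)(2-\epsilon_m)+(3-2n)\Omega_m\big],\qquad \mathcal G(P_v)=\frac{(2-n)^2(2-\epsilon_v)}{(n-1)(2n-1)}.\tag{17}$$

*The case $n>1$.* Let $(\bar x,\bar\Omega)$ be $P_m$ if $\epsilon_m<\epsilon_v$, which means $\Omega_m>0$, and $P_v$ otherwise. In both cases $\bar x>0$. Consider the Volterra function [18]

$$\mathcal L=\frac{3n-1}{n}(x-\bar x\ln x)+\frac{\Omega-\bar\Omega\ln\Omega}{n-1}.$$

At the chosen point, the right side of the second equation in (15) equals $2n(\bar\epsilon-\epsilon_m)$. This is zero at $P_m$ and non-positive at $P_v$. It follows that

$$\mathcal L_N\le-\frac{(3n-1)(2n-1)}{n^2}(x-\bar x)^2-\frac{(\Omega-\bar\Omega)^2}{n-1}.$$

The sublevel sets of $\mathcal L$ are compact in $\{x>0,\ \Omega\ge0\}$, so every solution tends to $(\bar x,\bar\Omega)$.

If the limit is $P_v$, then $\mathcal G(P_v)>0$ for $n\neq2$. If the limit is $P_m$, then $n<2$, and $\mathcal G(P_m)>0$ is immediate for $n\le3/2$. For $3/2<n<2$ it follows from $\epsilon_m<1$ and $\Omega_m<(2-n)/n$.

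For $n=2$ the limit is $P_v$. To first order around it,

$$\epsilon_N=-3\epsilon-2\Omega,\qquad \Omega_N=-3\gamma\Omega,\qquad \mathcal G=\tfrac32\epsilon+(1-3\gamma)\Omega.$$

As in Sec. III, the matter mode has positive amplitude. Equation (10) gives $\mathcal G/\Omega\to-(1-c^2)(1+3c^2)/c^2$ for $c^2>0$, and $\mathcal G/\Omega\to-\infty$ in the resonant case $c^2=0$.

*The case $0<n<1$ with $\epsilon_m<1$.* This is the accelerating range chosen in Ref. [14]. Here $\Omega_m>0$ and $\mathcal G(P_m)>0$. In the variables $X=\ln x$ and $Y=\ln(x^{1-n}/\Omega)$,

$$X_N=\frac{5-4n-x^{1-n}e^{-Y}}{1-n}+\frac{1-2n}{n}x,\qquad Y_N=2n(x-x_m).$$

The Jacobian has positive off-diagonal entries and $\partial_YY_N=0$. Its determinant is negative, so $P_m$ is a saddle. The velocity $(X_N,Y_N)$ evolves by this Jacobian, so the open set where both components are positive is forward invariant. This set has points arbitrarily near $P_m$, because the Jacobian is invertible.

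In this set $x$ increases and exceeds $x_m$. If $x\to\infty$, Eq. (16) becomes and stays negative. If $x$ is bounded, the solution exists for all later $N$, with $Y\to\infty$ and $\Omega\to0$. Its limit must then be $P_v$, which requires $n>1/2$, and Eq. (17) gives $\mathcal G(P_v)<0$.

**Result 2.** *For $n>1$ with $n\ne2$, every solution eventually obeys the GSL. For $n=2$, none does. For $0<n<1$ and $c^2>1-2n/3$, the solution of Ref. [14] obeys the GSL but is unstable. Arbitrarily close to it there is an open set of data whose total entropy decreases from some time on.*

## V. Conformal transformation: Minkowski end state and quadratic gravity

We keep $Q=3c^2H\rho$ with $0\le c^2<1$, so that $\rho=\rho_0a^{-3\gamma}$. The Einstein frame [2] is defined by

$$F=e^{2\kappa\sigma},\qquad \kappa=1/\sqrt6,\qquad dt_E=\sqrt F\,dt,\qquad a_E=\sqrt F\,a.$$

Primes denote $d/dt_E$, and from now on $N=\ln a_E$. Put

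$$V=\frac{RF-f}{2F^2},\qquad b=\kappa(1+3c^2),\qquad r=\rho_0e^{-3\gamma N},\qquad \rho_E=\frac{\rho}{F^2}=re^{-b\sigma}.$$

The field equations become

$$3H_E^2=\tfrac12\sigma'^2+V+\rho_E,\qquad \sigma''+3H_E\sigma'+V_\sigma=b\rho_E,\qquad H_E'=-\tfrac12(\sigma'^2+\gamma\rho_E).\tag{18}$$

With $J=H_E-\kappa\sigma'=H/\sqrt F$, the Jordan frame quantities are

$$u=\frac{2\kappa\sigma'}{J},\qquad w=\frac{2\kappa\sigma''+\sigma'^2}{J^2},\qquad \Omega=\frac{\rho_E}{3J^2},\tag{19}$$

and Eqs. (3) and (8) give

$$2\epsilon=3\gamma\Omega+w-u,\qquad \mathcal G=w+\tfrac12\epsilon\,[3(2-\gamma)\Omega-w].\tag{20}$$

Where $V\ge0$ we have $|H_E|>\kappa|\sigma'|$. There $H$ and $H_E$ have the same sign and do not vanish.

*Minkowski end state.* Let $f(0)=0$, $F(0)=1$ and $f_{RR}(0)>0$. Then $V=\frac12m^2\sigma^2+\frac13v\sigma^3+O(\sigma^4)$, with $m^2=1/3f_{RR}(0)$ and $v$ a constant.

Because $H_E$ decreases, a solution starting near $\sigma=\sigma'=\rho_E=0$ stays near it, with $\sigma,\sigma'=O(H_E)$ and $r=O(H_E^2)$. Moreover $N\to\infty$, since $3H_E^2\ge re^{-b\sigma}$.

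We subtract the displacement forced by matter and set $\chi=\sigma-br/m^2$. Using $r''+3H_Er'=O(H_E^2r)$, we find

$$\chi''+3H_E\chi'+m^2\chi+v\chi^2=O\big(H_E^2(|\chi|+r)\big).\tag{21}$$

In the spirit of averaging methods for oscillating fields [19], define an amplitude $D\ge0$ by

$$D^2=\chi'^2+m^2\chi^2+\tfrac23v\chi^3+3H_E\chi\chi'=(\chi'^2+m^2\chi^2)[1+O(H_E)].$$

Equation (21) and $H_E'=O(H_E^2)$ give $(D^2)'=-3H_ED^2+O(H_E^2D(D+r))$. With $q=D/r$, we thus have almost everywhere

$$D_N=-\tfrac32D+O\big(H_E(D+r)\big),\qquad q_N=3\big(\tfrac12-c^2\big)q+O\big(H_E(q+1)\big).\tag{22}$$

For small data $D_N\le-D+r$. Hence $D$ and $H_E=O(D+\sqrt r)$ decay exponentially in $N$, and $\int H_E\,dN=O(H_E(0))$. In particular, all nearby solutions tend to Minkowski space.

If $c^2>1/2$, Eq. (22) gives $q\to0$. Then $\sigma,\sigma'=O(r)$, $\sigma''=o(r)$ and $3H_E^2\sim r$. By Eqs. (19) and (20), $u,w\to0$, $\Omega\to1$ and $\epsilon\to3\gamma/2<2$. Therefore

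$$T_A\dot S_{\rm tot}\to9\pi(1-c^4)>0.\tag{23}$$

Suppose instead that $q$ stays bounded away from zero. By Eq. (21), the vector $(m\chi,\chi')$ rotates with angular speed tending to $m$. There are thus arbitrarily late times with $\chi'=0$ and $\chi>0$. Along these times,

$$\sigma'=O(H_Er),\qquad \sigma''\sim-mD,\qquad 3H_E^2\sim \tfrac12D^2+r,$$

so that

$$u\to0,\qquad \Omega\le1+o(1),\qquad w\sim-\frac{\sqrt6\,m}{D/2+1/q}.\tag{24}$$

If $w<-4$ at such a late time, Eq. (20) gives $\epsilon<0$. Then $T_A>0$ and $\mathcal G<w<0$.

For $c^2=1/2$, Eq. (22) shows that $\ln(1+q)$ changes by only $O(H_E(0))$. Data with large $q(0)$ and small $H_E(0)$ form an open set, and by Eq. (24) they violate the GSL infinitely often.

For $c^2<1/2$, Eq. (22) shows that $q$ either stays bounded or tends to infinity. In the second case, Eq. (24) gives $\mathcal G\to-\infty$ along the times above.

The first case has measure zero, as we show using the conserved phase-space measure of minisuperspace [20]. With $p=\sigma'$,

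$$\sigma_N=\frac{p}{H_E},\qquad p_N=-3p+\frac{b\rho_E-V_\sigma}{H_E}.$$

At fixed $N$ and $\rho_0$ we have $\partial_pH_E=p/6H_E$ and $\partial_\sigma H_E=(V_\sigma-b\rho_E)/6H_E$. The divergence of this planar flow is therefore exactly $-3$.

Bounded $q$ implies $|\sigma|,|p|\le jr$ for some integer $j$ and all $N\ge0$. For each $j$, the data at $N=0$ with this property have area at most

$$4j^2r^2e^{3N}=4j^2\rho_0^2\,e^{-3(1-2c^2)N}\longrightarrow0.$$

We take the union over $j$ and integrate over $\rho_0$. The resulting null set remains null when carried backwards by the flow.

**Result 3.** *Let $f(0)=0$, $F(0)=1$, $f_{RR}(0)>0$ and $Q=3c^2H\rho$ with $0\le c^2<1$. Every solution tending to Minkowski space eventually obeys the GSL if and only if $c^2>1/2$, and then Eq. (23) holds. For $c^2<1/2$, almost every such solution has $T_A\dot S_{\rm tot}\to-\infty$ along a sequence of times at which $T_A>0$.*

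*Quadratic gravity.* For $f=R-2\Lambda+\alpha R^2$ with $\alpha>0$ and $\Lambda\ge0$, Results 1 and 3 cover all solutions with $F>0$. Here

$$V=\frac{(1-F^{-1})^2}{8\alpha}+\frac{\Lambda}{F^2}\ge0.$$

This potential diverges as $\sigma\to-\infty$ and tends to $1/8\alpha$ as $\sigma\to+\infty$. Its only critical point is the minimum at $F=1+8\alpha\Lambda$.

Since $H_E$ is positive and decreasing, $\sigma'$ and $\rho_E$ are bounded and $\sigma$ is bounded below. The solution therefore exists for all later times. By Eq. (18), $\sigma'^2+\gamma\rho_E$ is integrable and has a bounded derivative, so it tends to zero. Hence $V$ converges, and $\sigma$ tends to a finite limit or to $+\infty$.

In the latter case $H_E$ has a positive limit and $\rho_E$ decays exponentially. Also $V_\sigma>0$ eventually, so $(a_E^3\sigma')'\le ba_E^3\rho_E$. This bounds $\sigma'$ above by a decaying exponential, which contradicts $\sigma\to+\infty$.

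The limit is thus finite, and by Eq. (18) it is the minimum of $V$. For $\Lambda=0$ this is Minkowski space. For $\Lambda>0$ it is a de Sitter point with $\mu=1/(2\alpha\Lambda)$. It follows that *all expanding solutions eventually obey the GSL exactly when*

$$c^2>\frac12\quad\text{for }0\le\alpha\Lambda<\frac29,\qquad\qquad c^2\ge\frac12+\sqrt{\frac14-\frac1{18\alpha\Lambda}}\quad\text{for }\alpha\Lambda\ge\frac29.\tag{25}$$

Without interaction, almost every solution violates the GSL, however small $\alpha>0$ is. The responsible mode has frequency close to $(6\alpha)^{-1/2}$, so an expansion in powers of $\alpha$, as in Ref. [12], does not contain it.

*The Einstein frame horizon.* The apparent horizon of the Einstein metric is a different sphere from that of the Jordan metric [21]. Apply the assignments of Sec. III to it, with $H$, $\rho$ and $F$ replaced by $H_E$, $\rho_E$ and $1$. With $z=\sigma'/H_E$ and $\Omega_E=\rho_E/3H_E^2$, Eq. (18) gives

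$$\frac{T_ES'_{E}}{4\pi}=z^2\Big(1-\frac{z^2}4+\frac32c^2\Omega_E\Big)-bz\Omega_E+\frac94(1-c^4)\Omega_E^2 .\tag{26}$$

For $c^2\le1/2$ and $z^2<2$ this is positive, because $b^2\le\frac{25}{24}<\frac92(1-c^4)$. Near a de Sitter point $z\to0$ and $T_E>0$.

So for $m>3H_*/2$ and $c^2<1/2$, every solution tending to $P$ eventually obeys the GSL on the Einstein frame horizon, while only one does on the Jordan frame horizon. A frame dependence was reported in Ref. [14] for the power-law solution.

## VI. Conclusions

The positive interaction term in the entropy production found in Ref. [14] does not by itself secure the GSL. At a de Sitter point, the outcome is decided by a competition between two motions of the scalaron. The motion forced by matter produces entropy when it dominates, while the free motion can contribute with either sign. The GSL holds eventually on all solutions exactly when the forced motion always outlasts the free one, which is condition (14). The same competition gives the threshold $c^2=1/2$ at a Minkowski end state.

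The required coupling is large. A decelerating matter era close to general relativity has $\epsilon=3(1-c^2)/2>1$, that is $c^2<1/3$. A constant coupling therefore cannot provide both such an era and the late-time GSL on all solutions. Since (14) involves $Q$ only at the de Sitter point, a coupling that grows at late times is not excluded by this argument.

Our results assume a flat FRW universe, the Wald entropy on the apparent horizon, and a common temperature for matter and horizon. Marginally stable de Sitter points of a general $f$, and inhomogeneous perturbations, are not covered.
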